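\documentclass{article}
\usepackage{amsmath,amsthm,enumerate,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{De}{Definition}
\newtheorem{Co}{Corollary}
\newtheorem{Rm}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Critical perturbations of the Gibbs semigroup generated by the non-selfadjoint harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_\vartheta=-\e^{-\ci\vartheta}\Delta+\e^{\ci\vartheta}|x|^2$ on $L^2(\mathbb{R}^d)$, where $0<\vartheta<\frac\pi2$. For every direction $|\omega|\leq\frac\pi2-\vartheta$ we find exactly those $\alpha$ and $a$ for which $\e^{\ci\omega}(H_\vartheta+V)$ generates a trace class (Gibbs) semigroup whenever $|V(x)|\leq a|x|^\alpha+b$. The threshold is $\cos(\omega+\vartheta)|x|^2$, except on the edge $\omega=\frac\pi2-\vartheta$. There it is $\kappa(4\sin2\vartheta)^{1/3}|x|^{2/3}$, where $\kappa$ is the least singular value of the complex Airy operator. Below the threshold the Dyson-Phillips expansion converges in trace norm. At the threshold the Gibbs property can fail. This extends a theorem of Boulton to the optimal range in all other directions, and corrects it on the exceptional edge.

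We also determine the exact order at small times of all the Schatten-von Neumann norms of the perturbed semigroup. For subcritical $\alpha$ we show that the distance from the eigenvalues to the edges of the numerical range of $H_\vartheta$ grows at least like $n^{1/(2d)}(\log n)^{1/2}$, and that this rate cannot be improved.
\end{abstract}

\section{Introduction}
Let $d\geq1$ and let
\[
 H_\vartheta=-\e^{-\ci\vartheta}\Delta+\e^{\ci\vartheta}|x|^2\qquad\qquad\Big(0<\vartheta<\frac\pi2\Big)
\]
be the non-selfadjoint harmonic oscillator of Exner \cite{Exner} and Davies \cite{Davies}, with domain $\mathcal{D}=\{u\in H^2(\mathbb{R}^d):|x|^2u\in L^2(\mathbb{R}^d)\}$. Negative $\vartheta$ reduce to this case through the conjugation $Ju=\overline u$. Put $\gamma=\frac\pi2-\vartheta$. For all $|\omega|\leq\gamma$, the operator $\e^{\ci\omega}H_\vartheta$ generates a contraction semigroup which is of trace class for $t>0$, that is, a Gibbs semigroup \cite{B02,AV,B20}.

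We ask when this property survives the addition of a potential. Let $\mathcal{V}(\alpha,a,b)$ be the set of measurable $V:\mathbb{R}^d\longrightarrow\mathbb{C}$ such that
\begin{equation}\label{eq:pot}
 |V(x)|\leq a|x|^\alpha+b\qquad\qquad\forall x\in\mathbb{R}^d,
\end{equation}
where $0\leq\alpha\leq2$, $a>0$ and $b\geq0$. The domain of $H_\vartheta+V$ is always $\mathcal{D}$. The question was taken up by Boulton \cite{B20}. The main statement of that paper\footnote{All references to \cite{B20} are to the arXiv version dated 2nd July 2018.} is that, for $d=1$ and $\alpha<2$, the operator $\e^{\ci\omega}(H_\vartheta+V)$ generates a Gibbs semigroup for all $|\omega|\leq\gamma$, with a Dyson-Phillips expansion convergent in a Schatten-von Neumann norm of large enough index.

In Section~\ref{sec:pert} we give the complete answer for the classes \eqref{eq:pot}. Let
\[
 \kappa=\|(-\partial_s^2+\ci s)^{-1}\|^{-1}\qquad\text{and}\qquad a_*=\kappa\,(4\sin2\vartheta)^{1/3},
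\]
where the complex Airy operator acts on $L^2(\mathbb{R})$. Let
\begin{equation}\label{eq:crit}
 (\alpha_\omega,a_\omega)=\begin{cases}(2,\cos(\omega+\vartheta))&-\gamma\leq\omega<\gamma\\(\frac23,a_*)&\omega=\gamma\end{cases}
 \qquad\quad
 \nu_\omega=\begin{cases}d&|\omega|<\gamma\\2d&|\omega|=\gamma.\end{cases}
\end{equation}
According to Theorem~\ref{Th:main}, $\e^{\ci\omega}(H_\vartheta+V)$ generates a Gibbs semigroup for all $V\in\mathcal{V}(\alpha,a,b)$ \emph{if and only if}
\begin{equation}\label{eq:cond}
 \alpha<\alpha_\omega,\qquad\text{or}\qquad\alpha=\alpha_\omega\ \text{ and }\ a<a_\omega.
\end{equation}
In that case the Dyson-Phillips expansion converges in trace norm for all $t>0$, and the $q$ Schatten-von Neumann norm of the semigroup has exact order $t^{-\nu_\omega/q}$ as $t\to0^+$. The optimality of this exponent was left open in \cite{B20}.

For $\omega\neq\gamma$, the edge $\omega=-\gamma$ included, this extends the result of \cite{B20} to quadratic growth with the best constant. For $\omega=\gamma$ it shows that the statement in \cite{B20} is correct for $\alpha<\frac23$, but not for all $\alpha<2$. The reason is that the expansion of the coefficient $r_2$ of the Mehler kernel in \cite[Lemma~4]{B20} has the stated order on only one of the two edges. Remark~\ref{Rm:simple} contains a short counterexample which is independent of the rest of this paper. Above the threshold, infinitely many eigenvalues can even leave the sector $|\arg z|\leq\vartheta$ (Corollary~\ref{Co:escape}).

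The perturbation theory in \cite{B20}, developed further by Boulton and Dimoudis \cite{BD}, requires a norm of $V\e^{-H_\vartheta\e^{\ci\omega}t}$ to be integrable at $t=0$. This fails for $\alpha=\alpha_\omega$, however small $a$ is (Corollary~\ref{Co:PC}). In Section~\ref{sec:abs} we use instead square integrability along each orbit, in the spirit of Kato's smooth perturbations \cite{Kato}. Generation of $C_0$-semigroups under related resolvent conditions is due to Kaiser and Weis \cite{KW} and Batty \cite{Batty}. What we add is the trace class property with sharp bounds.

Our last results concern $\alpha<\alpha_{\pm\gamma}$. The lower bound $n^{1/2}$ of \cite[Corollary~3]{B20}, for the distance from the eigenvalues to the rays $\arg z=\pm\vartheta$, is derived from norms of the semigroup. See \cite{ABL} for recent estimates of this type for general classes of operators. In Corollary~\ref{Co:eig} we improve it to $(n\log n)^{1/2}$, and to $n^{1/(2d)}(\log n)^{1/2}$ in dimension $d$. By Theorem~\ref{Th:sharp}, this is optimal even for small bounded potentials. We also find the rate of decay in \cite[Corollary~4]{B20}, namely
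\[
 \lim_{\rho\to\infty}\rho^{1/3}\|(H_\vartheta+V-\e^{\pm\ci\vartheta}\rho-\beta)^{-1}\|=\frac1{a_*}.
\]
For $V=0$ and for regular potentials, asymptotics of this form are due to Bordeaux Montrieux \cite{BM} and to Arnal and Siegl \cite{AS}.

\section{Smooth perturbations of Gibbs semigroups}\label{sec:abs}
As in \cite{B20}, we call $T$ the generator of $\e^{-Tt}$. We write $\|\cdot\|_q$ for the norm of the Schatten-von Neumann ideal $\mathcal{C}_q$, and $\|\cdot\|_\infty=\|\cdot\|$ for the operator norm. The standard inequalities in $\mathcal{C}_q$ used below can be found in \cite{Simon}. The letter $C$ stands for positive constants which may change from line to line, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$.

In this section $B\geq1$ is a selfadjoint operator on a Hilbert space $\mathcal{H}$ such that, for some $\nu>0$,
\begin{equation}\label{eq:count}
 \operatorname{rank}\mathbf{1}_{[1,E]}(B^2)\leq CE^\nu\qquad\forall E\geq1.
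\end{equation}

\begin{De}
Let $T$ be the generator of a $C_0$-semigroup. We say that $B$ is $T$-smooth with constant $K$, if $\D(T)\cup\D(T^*)\subset\D(B)$ and
\[
 \int_0^1\|B\e^{-Tt}f\|^2\dd t\leq K\|f\|^2,\qquad\int_0^1\|B\e^{-T^*t}g\|^2\dd t\leq K\|g\|^2
\]
for all $f\in\D(T)$ and $g\in\D(T^*)$.
\end{De}

\begin{Le}\label{Le:dyadic}
Let $B$ be $L$-smooth with constant $K$ and let $\|\e^{-Lt}\|\leq K$ for $0\leq t\leq1$. Then
\begin{equation}\label{eq:upper}
 \|\e^{-Lt}\|_q\leq Ct^{-\nu/q}\qquad\forall\,0<t\leq1,\ 1\leq q\leq\infty,
\end{equation}
where $C$ depends only on $B$ and $K$.
\end{Le}
\begin{proof}
Fix $t$. Let $P_0=\mathbf{1}_{(0,2)}(tB^2)$ and $P_j=\mathbf{1}_{[2^j,2^{j+1})}(tB^2)$ for $j\geq1$. By the semigroup property, $\e^{-Lt}=\sum_jS_j$ weakly, where
\[
 S_j=\frac1t\int_0^t\e^{-L(t-s)}P_j\e^{-Ls}\dd s.
\]
From \eqref{eq:count} we get $\|S_j\|_1\leq C(2^j/t)^\nu$. For $j\geq1$, $f\in\D(L)$ and $g\in\D(L^*)$,
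\[
 |\ip{S_jf}{g}|\leq2^{-j}\int_0^t\|B\e^{-Ls}f\|\,\|B\e^{-L^*(t-s)}g\|\dd s\leq2^{-j}K\|f\|\|g\|.
\]
Also $\|S_0\|\leq K^2$. Take an integer $p>\nu+1$. Then
\[
 \|S_j\|_p^p\leq\|S_j\|_1\|S_j\|^{p-1}\leq Ct^{-\nu}2^{j(\nu+1-p)},
\]
and summation gives $\|\e^{-Lt}\|_p\leq Ct^{-\nu/p}$. Hence $\|\e^{-Lt}\|_1\leq\|\e^{-Lt/p}\|_p^p\leq Ct^{-\nu}$. The other $q$ follow by interpolation.
\end{proof}

We need the following theorem of Gomilko \cite{Go} and of Shi and Feng \cite{SF}. A closed densely defined operator $Z$ on $\mathcal{H}$, with spectrum in $\{\Re z\geq0\}$, generates a bounded $C_0$-semigroup provided that, for every $f\in\mathcal{H}$,
\begin{equation}\label{eq:GSF}
 \sup_{s>0}\,s\int_{\mathbb{R}}\big(\|(Z+s+\ci y)^{-1}f\|^2+\|(Z^*+s+\ci y)^{-1}f\|^2\big)\dd y<\infty.
\end{equation}

\begin{Th}\label{Th:abs}
Let $T$ generate a contraction semigroup and let $B$ be $T$-smooth. Let $A:\D(T)\longrightarrow\mathcal{H}$ be linear and let $L=T+A$. Suppose that, for some $K>0$ and $M\geq2$, the half-plane $\Re z\leq-M$ lies in the resolvent set of $L$ and
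\begin{equation}\label{eq:hyp}
 \|B^{-1}Au\|\leq K\|Bu\|,\qquad\|B(L-z)^{-1}f\|\leq K\|B^{-1}f\|
\end{equation}
for all $u\in\D(T)$, $f\in\mathcal{H}$ and $\Re z\leq-M$. Then $L$ generates a Gibbs semigroup which satisfies \eqref{eq:upper} and
\begin{equation}\label{eq:diff}
 \|(\e^{-Lt}-\e^{-Tt})f\|^2\leq C\int_0^t\|B^{-1}A\e^{-Ts}f\|^2\dd s
\end{equation}
for $f\in\D(T)$ and $0<t\leq1$. The constants depend only on $T$, $B$, $K$ and $M$.
\end{Th}
\begin{proof}
Let $z=-s-\ci y$ with $s\geq M$. Write $R=(T-z)^{-1}$ and $R_L=(L-z)^{-1}$. Since $\e^{-Tt}$ is contractive, $\int_0^\infty\e^{-2t}\|B\e^{-Tt}f\|^2\dd t\leq C\|f\|^2$ on $\D(T)$. As $R$ is the Laplace transform of the semigroup, Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:planch}
 \int_{\mathbb{R}}\big(s\|Rf\|^2+\|BRf\|^2\big)\dd y\leq C\|f\|^2\qquad\text{and}\qquad\|BR\|\leq Cs^{-1/2}.
\end{equation}
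By density this holds for all $f\in\mathcal{H}$. The same is true of $R^*$.

We have $R_L=R-R_LAR=R-RAR_L$. The first identity and \eqref{eq:hyp} bound $\|BR_Lf\|$. The second gives $|\ip{R_LBf}{g}|\leq(1+K^2)\|f\|\|BR^*g\|$ for $f\in\D(B)$. Hence $\D(L^*)\subset\D(B)$ and
\begin{equation}\label{eq:transfer}
 \|BR_Lf\|\leq(1+K^2)\|BRf\|,\qquad\|BR_L^*g\|\leq(1+K^2)\|BR^*g\|.
\end{equation}
Consequently $|\ip{(R_L-R)f}{g}|=|\ip{AR_Lf}{R^*g}|\leq C\|BRf\|\|BR^*g\|$. Thus
\[
 \|R_Lf\|\leq\|Rf\|+Cs^{-1/2}\|BRf\|,
\]
and likewise for the adjoints. By \eqref{eq:planch}, $Z=L+M$ satisfies \eqref{eq:GSF}, so it generates a bounded $C_0$-semigroup. Plancherel's theorem on the line $s=M+1$, together with \eqref{eq:planch} and \eqref{eq:transfer}, shows that $B$ is $L$-smooth with a constant depending only on $T,B,K,M$.

For $f\in\D(T)$ and $g\in\D(L^*)$,
\begin{equation}\label{eq:duhamel}
 \ip{(\e^{-Tt}-\e^{-Lt})f}{g}=\int_0^t\ip{B^{-1}A\e^{-Ts}f}{B\e^{-L^*(t-s)}g}\dd s.
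\end{equation}
This yields \eqref{eq:diff}, and therefore $\|\e^{-Lt}\|\leq C$ for $t\leq1$. Lemma~\ref{Le:dyadic} completes the proof.
\end{proof}

The terms of the Dyson-Phillips expansion are $W_0(t)=\e^{-Tt}$ and
\begin{equation}\label{eq:Wk}
 W_k(t)f=\int_0^tW_{k-1}(t-s)A\e^{-Ts}f\dd s\qquad f\in\D(T).
\end{equation}

\begin{Co}\label{Co:dyson}
Let $\varrho>1$. Suppose that the hypotheses of Theorem~\ref{Th:abs} hold for $\zeta A$, with the same $K$ and $M$, for all complex $|\zeta|\leq\varrho$. Then each $W_k(t)$ extends to a trace class operator and $\|W_k(t)\|_1\leq C\varrho^{-k}t^{-\nu}\e^{Ct}$. Moreover $\e^{-(T+A)t}=\sum_{k\geq0}(-1)^kW_k(t)$ in $\mathcal{C}_1$ for all $t>0$.
\end{Co}
\begin{proof}
Let $S_\zeta(t)=\e^{-(T+\zeta A)t}$. By Theorem~\ref{Th:abs} and the semigroup property, $\|S_\zeta(t)\|\leq C\e^{Ct}$ and $\|S_\zeta(t)\|_1\leq Ct^{-\nu}\e^{Ct}$ uniformly in $\zeta$. For large $n$, the operators $(1+\frac tn(T+\zeta A))^{-n}$ are holomorphic in $|\zeta|<\varrho$ and uniformly bounded, and they converge strongly to $S_\zeta(t)$. So $S_\zeta(t)$ is holomorphic in $\zeta$. Comparing powers of $\zeta$ in \eqref{eq:duhamel} shows that its Taylor coefficients are $(-1)^kW_k(t)$. Cauchy's inequality for $\operatorname{tr}(FS_\zeta(t))$, with $F$ of finite rank and $\|F\|\leq1$, gives the bound.
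\end{proof}

\section{Asymptotics of the Mehler kernel and of the resolvent}\label{sec:unpert}
Write $T_\omega=\e^{\ci\omega}H_\vartheta$ and $T_\pm=T_{\pm\gamma}$. With $c=\e^{\ci(\frac\pi2-2\vartheta)}$ and $\sigma=\Re c=\sin2\vartheta$,
\[
 T_+=-c\Delta+\ci|x|^2\qquad\text{and}\qquad T_-=\ci\Delta+\overline c|x|^2.
\]
Recall that $T_\omega$ is m-accretive for $|\omega|\leq\gamma$, with compact resolvent and spectrum $\e^{\ci\omega}\{d,d+2,\ldots\}$. The Schwartz space is a core, and the graph norm is equivalent to $\|\Delta u\|+\||x|^2u\|+\|u\|$. If $\mathcal{F}$ is the Fourier transform, then
\begin{equation}\label{eq:sym}
 T_\omega^*=JT_\omega J\qquad\text{and}\qquad T_-=\mathcal{F}T_+^*\mathcal{F}^{-1}.
\end{equation}
The second symmetry does not preserve multiplication operators. This is why the two edges respond differently to a potential.

Let $\tau=\e^{\ci\omega}t$. Mehler's formula \cite{B02,AV,B20} states that $\e^{-T_\omega t}$ has the kernel
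\[
 M_t(x,y)=\Big(\frac{w_1}\pi\Big)^{d/2}\exp\big[2w_1x\cdot y-w_2(|x|^2+|y|^2)\big],
\]
where $w_1=\frac12\e^{\ci\vartheta}\operatorname{csch}2\tau$ and $w_2=\frac12\e^{\ci\vartheta}\coth2\tau$. Put $r_\pm=\Re(w_2\pm w_1)$. Then
\begin{equation}\label{eq:modM}
 |M_t(x,y)|=\Big|\frac{w_1}\pi\Big|^{d/2}\exp\Big[-\frac{r_+}2|x-y|^2-\frac{r_-}2|x+y|^2\Big].
\end{equation}
As $t\to0^+$, we have $|w_1|\asymp t^{-1}$ and
\begin{align*}
 2r_+&=\Re(\e^{\ci\vartheta}\coth\tau)=t^{-1}\cos(\vartheta-\omega)+\tfrac13t\cos(\vartheta+\omega)+O(t^3),\\
 2r_-&=\Re(\e^{\ci\vartheta}\tanh\tau)=t\cos(\vartheta+\omega)-\tfrac13t^3\cos(\vartheta+3\omega)+O(t^5).
\end{align*}
Since $\cos(\vartheta+\gamma)=0$ and $\cos(\vartheta-\gamma)=-\cos(\vartheta+3\gamma)=\sigma$, there are three regimes,
\begin{equation}\label{eq:regimes}
 (r_+,r_-)\asymp\begin{cases}(t^{-1},t)&|\omega|<\gamma\\(t,t)&\omega=-\gamma\\(t^{-1},t^3)&\omega=\gamma.\end{cases}
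\end{equation}
In particular $r_2=\Re w_2=\frac12(r_++r_-)$ has order $t$ for $\omega=-\gamma$, but order $t^{-1}$ for $\omega=\gamma$.

\begin{Le}\label{Le:mehler}
Let $|\omega|\leq\gamma$, $\alpha\geq0$ and $1\leq r<\infty$. Then
\[
 \big\||x|^\alpha\e^{-T_\omega t}\big\|_r\asymp t^{-\frac{\alpha}{\alpha_\omega}-\frac{\nu_\omega}r}\qquad t\to0^+.
\]
The lower bound also holds for $r=\infty$.
\end{Le}
\begin{proof}
Write $S=\e^{-T_\omega t}$. By \eqref{eq:modM} and \eqref{eq:regimes}, $\|S\|_2^2=C|w_1|^d(r_+r_-)^{-d/2}\asymp t^{-\nu_\omega}$. Moreover $\int|M_t(x,y)|^2\dd y$ is a multiple of $\e^{-|x|^2/\ell^2}$, where $4\ell^2=r_+^{-1}+r_-^{-1}$, so $\ell\asymp t^{-1/\alpha_\omega}$. This proves the case $r=2$.

For $r>2$, the upper bound follows by complex interpolation of the family $|x|^{\zeta\alpha r/2}S$, between the operator norm at $\Re\zeta=0$ and $\mathcal{C}_2$ at $\Re\zeta=1$. For $r<2$, use $\||x|^\alpha S\|_r\leq\||x|^\alpha\e^{-T_\omega t/2}\|_{2r}\|\e^{-T_\omega t/2}\|_{2r}$. The lower bound now follows from
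\[
 \||x|^{\alpha/2}S\|_2^2=\operatorname{tr}(S^*|x|^\alpha S)\leq\||x|^\alpha S\|_r\|S\|_{r'},\qquad\tfrac1r+\tfrac1{r'}=1.\qedhere
\]
\end{proof}

Define $B_\omega\geq1$ by the form sums
\[
 B_\omega^2=1-\Delta+|x|^{\alpha_\omega}\quad(-\gamma<\omega\leq\gamma),\qquad B_{-\gamma}^2=\mathcal{F}B_\gamma^2\mathcal{F}^{-1}=1+(-\Delta)^{1/3}+|x|^2.
\]
The Golden-Thompson inequality gives $\operatorname{tr}\e^{-tB_\omega^2}\leq Ct^{-\nu_\omega}$. Hence \eqref{eq:count} holds with $\nu=\nu_\omega$.

\begin{Le}\label{Le:smooth}
$B_\omega$ is $T_\omega$-smooth for all $|\omega|\leq\gamma$.
\end{Le}
\begin{proof}
By \eqref{eq:sym}, we can disregard the adjoint and the case $\omega=-\gamma$. Let $f\in\mathcal{D}$ and $u=\e^{-T_\omega t}f$. Differentiating $\|u\|^2$ gives
\[
 2\int_0^1\big(\cos(\omega-\vartheta)\|\nabla u\|^2+\cos(\omega+\vartheta)\|xu\|^2\big)\dd t\leq\|f\|^2.
\]
It only remains to treat $\||x|^{1/3}u\|$ for $\omega=\gamma$. By \eqref{eq:modM} and \eqref{eq:regimes}, there are $\delta,t_0>0$ such that
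\[
 |M_t(x,y)|\leq Ct^{-d/2}\e^{-\delta|x-y|^2/t}\e^{-\delta t^3|y|^2}\qquad0<t\leq t_0.
\]
Since $|x|^{1/3}\leq|y|^{1/3}+|x-y|^{1/3}$, Young's inequality yields
\[
 \||x|^{1/3}u\|\leq C\big\||y|^{1/3}\e^{-\delta t^3|y|^2}f\big\|+C\|f\|.
\]
The integral $\int_0^\infty|y|^{2/3}\e^{-2\delta t^3|y|^2}\dd t$ is finite and independent of $y\neq0$. This gives the estimate on $[0,t_0]$, and the semigroup property extends it to $[0,1]$.
\end{proof}

The local model of $T_+$ is $\mathcal{A}=-c\partial_s^2+2\ci s$, on its maximal domain in $L^2(\mathbb{R})$. The Fourier transform, followed by conjugation with $\exp(\ci\xi^3\Im c/6)$, turns it into $\sigma\xi^2-2\partial_\xi$. After a dilation, we see that $\mathcal{A}$ is unitarily equivalent to $(4\sigma)^{1/3}(-\partial_s^2+\ci s)$. So it has compact resolvent and empty spectrum \cite[Chapter~14]{Helffer}, and $\|\mathcal{A}^{-1}\|=1/a_*$. By translation, $\|(\mathcal{A}-z)^{-1}\|=m(\Re z)$ depends only on $\Re z$. For real $\mu$, the inverse of $\sigma\xi^2-2\partial_\xi-\mu$ has the kernel
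\[
 \frac12\exp\Big[-\frac12\int_\xi^\eta(\sigma s^2-\mu)\dd s\Big]\leq\frac12\exp\Big[\frac\mu2(\eta-\xi)-\frac\sigma{24}(\eta-\xi)^3\Big]
\]
for $\eta>\xi$, and zero otherwise. Therefore $m$ is non-decreasing and
\begin{equation}\label{eq:m}
 m(0)=1/a_*,\qquad m(\mu)\leq C\e^{C\mu^{3/2}}\quad\forall\mu\geq0.
\end{equation}

Let $g(\rho)=\rho^{1/3}(\log\rho)^{2/3}$. The next lemma is a weighted form of estimates in \cite{BM,AS}. Its proof follows the same scheme of localisation near the turning points.

\begin{Le}\label{Le:res}
Let $R(z)=(T_+-z)^{-1}$.
\begin{enumerate}[a)]
\item $\|B_\gamma^2R(z)\|$ is bounded on $\Re z\leq0$. Moreover,
\[
 \limsup_{|z|\to\infty,\ \Re z\leq0}\big\||x|^{2/3}R(z)\big\|\leq\frac1{a_*}\qquad\text{and}\qquad\limsup_{y\to+\infty}y^{1/3}\|R(\ci y)\|\leq\frac1{a_*}.
\]
\item For every $\delta>0$ there is $\varepsilon>0$ such that, if $|z|$ is large and $\Re z\leq\varepsilon g(|z|)$,
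\[
 |z|^{1/3}\|R(z)\|+\big\||x|^{2/3}R(z)\big\|+\|\Delta R(z)\|\leq|z|^\delta.
\]
\end{enumerate}
\end{Le}
\begin{proof}
The points in question lie in the resolvent set, so it suffices to consider large $z$ with $\beta=\Re z\leq\varepsilon g(|z|)$. Let $u$ be a Schwartz function and $f=(T_+-z)u$, with $\|f\|=1$.

Suppose that $\Im z\leq|z|/2$. Then $z$ is at a distance at least $|z|/C$ from the sector $\frac\pi2-2\vartheta\leq\arg z\leq\frac\pi2$, which contains the numerical range of $T_+$. Hence $\|u\|\leq C/|z|$ and $\|\Delta u\|+\||x|^2u\|\leq C$. By H\"older's inequality $\||x|^{2/3}u\|\leq C|z|^{-2/3}$. This settles that case.

Suppose now that $\Im z=X^2\geq|z|/2$, with $X>0$. Put
\[
 h=X^{2/3},\qquad\mu=\frac{\max\{\beta,0\}}h,\qquad Q=(1+\mu)^{1/2}(1+h\|u\|),
\]
and $w(x)=\max\{|x|,X\}^{2/3}$. The real and imaginary parts of $\ip fu$ give
\[
 \sigma\|\nabla u\|^2\leq\|u\|+\mu h\|u\|^2,\qquad\|xu\|^2\leq X^2\|u\|^2+\|\nabla u\|^2+\|u\|.
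\]
Therefore
\begin{equation}\label{eq:energy}
 \|u\|\leq X^{-2/3}Q,\qquad\|\nabla u\|\leq CX^{-1/3}Q,\qquad\|xu\|\leq CX^{1/3}Q.
\end{equation}

Let $\Sigma=\{X-1<|x|<X+1\}$ and $\psi=\max\{-1,\min\{1,|x|-X\}\}$. The imaginary part of $\ip f{\psi u}$ gives
\[
 \int\psi\,(|x|^2-X^2)|u|^2\dd x\leq\|u\|+\|\nabla u\|^2+\|\nabla u\|\|u\|\leq CX^{-2/3}Q^2.
\]
The weight $\psi\,(|x|^2-X^2)$ is non-negative, and outside $\Sigma$ it is at least $C^{-1}X^{-1/3}w^2$. Hence
\begin{equation}\label{eq:out}
 \|wu\|_{L^2(\mathbb{R}^d\setminus\Sigma)}\leq CX^{-1/6}Q.
\end{equation}

Fix a real $\chi\in C_c^\infty(\mathbb{R}^d)$ whose translates $\chi_j=\chi(\cdot-j)$, $j\in\mathbb{Z}^d$, satisfy $\sum\chi_j^2=1$. For each $j$ such that $\operatorname{supp}\chi_j$ meets $\Sigma$, choose $x_j$ with $|x_j|=X$ and $|x_j-j|\leq C$. On this support $|x|^2-X^2=2x_j\cdot(x-x_j)+O(1)$. Thus $\mathcal{A}_j=-c\Delta+2\ci x_j\cdot(x-x_j)-\beta$ satisfies
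\[
 |\mathcal{A}_j(\chi_ju)-\chi_jf|\leq C(|\nabla u|+|u|)\mathbf{1}_{\operatorname{supp}\chi_j}.
\]
Apply a rigid motion, the Fourier transform in the $d-1$ variables orthogonal to $x_j$, and a dilation by $X^{1/3}$ in the remaining one. Then $\mathcal{A}_j$ becomes the direct integral over $\xi'\in\mathbb{R}^{d-1}$ of $h\mathcal{A}+c|\xi'|^2-\beta$. As $m$ is non-decreasing, $h\|\chi_ju\|\leq m(\mu)\|\mathcal{A}_j(\chi_ju)\|$. Taking the $\ell^2$ norm in $j$ yields
\begin{equation}\label{eq:in}
 h\|u\|_{L^2(\Sigma)}\leq m(\mu)(1+CX^{-1/3}Q).
\end{equation}

Note that $w\geq h$ everywhere, $w\leq(1+X^{-1})h$ on $\Sigma$, and $m(\mu)\geq1/a_*$. So \eqref{eq:out} and \eqref{eq:in} give
\[
 \|wu\|\leq(1+X^{-1})m(\mu)+CX^{-1/6}m(\mu)(1+\mu)^{1/2}(1+\|wu\|).
\]
Here $\mu\leq C\varepsilon(\log X)^{2/3}$, so $m(\mu)\leq CX^{C\varepsilon^{3/2}}$ by \eqref{eq:m}. For small $\varepsilon$ the last term can be absorbed, and
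\begin{equation}\label{eq:wu}
 \|wu\|\leq(1+o(1))\,m(\mu)\qquad X\to\infty.
\end{equation}
Finally, the real part of $\ip f{-\Delta u}$ gives
\[
 \sigma\|\Delta u\|^2\leq\|\Delta u\|+\mu h\|\nabla u\|^2+2\|xu\|\|\nabla u\|.
\]
By \eqref{eq:energy} and \eqref{eq:wu}, $\|\Delta u\|\leq C(1+\mu)m(\mu)$. This and \eqref{eq:wu} prove b) for small $\varepsilon$. They prove a) because $\mu=0$ when $\Re z\leq0$.
\end{proof}

If $Z$ is a bounded operator, the three lines theorem shows that
\begin{equation}\label{eq:three}
 \|B^2Z\|\leq K\ \text{ and }\ \|B^2Z^*\|\leq K\qquad\Longrightarrow\qquad\|BZf\|\leq K\|B^{-1}f\|.
\end{equation}
It follows that, for all $|\omega|\leq\gamma$,
\begin{equation}\label{eq:BRB}
 \|B_\omega(T_\omega-z)^{-1}f\|\leq C\|B_\omega^{-1}f\|\qquad\forall\,\Re z\leq-1.
\end{equation}
Indeed, on the edges this is a consequence of Lemma~\ref{Le:res}, \eqref{eq:sym} and \eqref{eq:three}. For $|\omega|<\gamma$, it follows from $\Re\ip{(T_\omega-z)u}{u}\geq C^{-1}\|B_\omega u\|^2$.

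We will also need a lower bound on the resolvent at the scale $g$. Sharper statements can be found in \cite{BM}. The following one has a short proof by a JWKB construction.

\begin{Le}\label{Le:quasi}
Let $d=1$. Then $\|(T_\pm-20g(y)\mp\ci y)^{-1}\|\geq y^3$ for all large $y$.
\end{Le}
\begin{proof}
By \eqref{eq:sym} it is enough to consider $T_-$. Let $y=X^2$, $\beta=20g(y)$, $\ell=(\beta/\sigma)^{1/2}$ and $p(x)=\ci(\beta-\overline cx^2)$. Then $T_--\beta+\ci y=\ci(\partial_x^2+X^2+p)$. Define polynomials
\[
 v_0=0,\qquad v_{n+1}=\frac{p+v_n'+v_n^2}{2\ci X}.
\]
On $[0,2\ell]$ we have $v_1=(\beta-\overline cx^2)/(2X)=O(1)$. The degree of $v_n$ is at most $2^n$ and $\ell\geq1$. So Markov's inequality for derivatives of polynomials gives, by induction, $v_{n+1}-v_n=O(X^{-n})$ on this interval. Hence $u(x)=\exp(-\ci Xx+\int_0^xv_8)$ satisfies
\[
 (\partial_x^2+X^2+p)u=2\ci X(v_9-v_8)u=O(X^{-7})u\qquad\text{on }[0,2\ell].
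\]
Since $\int_0^x(v_8-v_1)=O(\ell/X)=o(1)$, we have for $0\leq s\leq2$
\[
 |u(\ell s)|\asymp\e^{k(s-s^3/3)},\qquad k=\frac{\beta\ell}{2X}=\frac{20^{3/2}}{\sigma^{1/2}}\log X\geq80\log X.
\]
Take $\chi\in C_c^\infty(0,2)$ equal to $1$ on $[\frac12,\frac32]$ and let $\tilde u(x)=\chi(x/\ell)u(x)$. The function $s-s^3/3$ is less than $0.5$ on $\operatorname{supp}\chi'$ and greater than $0.6$ on $[0.9,1.1]$. Therefore
\[
 \|(T_--\beta+\ci y)\tilde u\|\leq C(X^{-7}+X\e^{-k/10})\|\tilde u\|\leq CX^{-7}\|\tilde u\|.\qedhere
\]
\end{proof}

\section{Critical perturbations of the harmonic oscillator}\label{sec:pert}
The optimality statements in this section rest on one observation. For a $J$-selfadjoint operator, potentials move the spectrum as far as arbitrary bounded perturbations of the same norm do. It is a consequence of the well-known antilinear eigenvalue problem for such operators, see \cite[\S6]{CK}. An analogue for symmetric matrices is known in the theory of the structured singular value.

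\begin{Le}\label{Le:takagi}
Let $L$ be an operator on $L^2(\mathbb{R}^d)$ and let $R=(L-z)^{-1}$ be compact, with $R^*=JRJ$. Let $s=\|R\|^{-1}$. Then there exist a measurable function $\phi$ with $|\phi|=1$ and an eigenfunction $v$ of $RR^*$, such that $(L+s\phi-z)v=0$.
\end{Le}
\begin{proof}
The antilinear map $Z=sRJ$ satisfies $Z^2=s^2RR^*$. So $Z^2f=f$ for some $f\neq0$. Let $v=f+Zf$ if this is not zero, and $v=\ci f$ otherwise. Then $Zv=v$, that is, $(L-z)v=s\overline v$. Take $\phi=-\overline v/v$ where $v\neq0$ and $\phi=1$ elsewhere.
\end{proof}

We are ready for the main result. Recall the notation \eqref{eq:crit}.

\begin{Th}\label{Th:main}
Let $d\geq1$, $|\omega|\leq\gamma$, $0\leq\alpha\leq2$, $a>0$ and $b\geq0$.
\begin{enumerate}[a)]
\item Suppose that \eqref{eq:cond} holds. Then, for every $V\in\mathcal{V}(\alpha,a,b)$, the operator $L=\e^{\ci\omega}(H_\vartheta+V)$ generates a Gibbs semigroup. Its Dyson-Phillips expansion converges absolutely in $\mathcal{C}_1$ for all $t>0$, and
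\[
 \|\e^{-Lt}\|_q\asymp t^{-\nu_\omega/q}\qquad t\to0^+,\quad1\leq q\leq\infty.
\]
\item Suppose that \eqref{eq:cond} does not hold. Then there is $V\in\mathcal{V}(\alpha,a,0)$ such that neither $L$ nor any extension of it generates a $C_0$-semigroup which is compact for all $t>0$.
\end{enumerate}
\end{Th}
\begin{proof}
Write $T=T_\omega$, $B=B_\omega$, $\nu=\nu_\omega$ and $U=\e^{\ci\omega}V$, so that $L=T+U$. Let $R$ and $R_L$ be the resolvents of $T$ and $L$ at $z$.

\emph{Part a).} By increasing $b$, we can assume that $\alpha=\alpha_\omega$ and $a<a_\omega$. We verify the hypotheses of Theorem~\ref{Th:abs} for $A=U$, with constants which are uniform in $V\in\mathcal{V}(\alpha,a,b)$. Let $G=(1+|x|^{\alpha_\omega})^{1/2}$. Since $\|Gu\|\leq\|Bu\|$ and $|U|\leq CG^2$,
\begin{equation}\label{eq:G}
 \|B^{-1}Uu\|\leq\|G^{-1}Uu\|\leq C\|Gu\|\leq C\|Bu\|\qquad\forall u\in\mathcal{D}.
\end{equation}
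This contains the first condition in \eqref{eq:hyp}.

Let $\omega=\gamma$ and fix $k\in(a/a_*,1)$. By Lemma~\ref{Le:res}, there is $M$ such that
\[
 \|UR\|\leq a\||x|^{2/3}R\|+b\|R\|\leq k\qquad\forall\,\Re z\leq-M.
\]
Hence $R_L=R(1+UR)^{-1}$ exists and $\|B^2R_L\|\leq C$. The operator $L$ is symmetric for the bilinear form $\int uv$, so $R_L^*=JR_LJ$. Also $B$ commutes with $J$. Thus \eqref{eq:three} gives the second condition in \eqref{eq:hyp}.

Let $\omega<\gamma$ and $M=b+2$. For $\Re z\leq-M$,
\begin{equation}\label{eq:coerc}
 \Re\ip{(L-z)u}{u}\geq(a_\omega-a)\|Gu\|^2\qquad\forall u\in\mathcal{D}.
\end{equation}
Choose $\omega'\in(\omega,\gamma)$ with $\cos(\omega'+\vartheta)>a$. For Schwartz functions $u$,
\begin{align*}
 \Re\ip{\e^{\ci(\omega'-\omega)}Lu}{|x|^2u}&\geq\cos(\omega'-\vartheta)\big\||x|\nabla u\big\|^2-2\big\||x|\nabla u\big\|\|u\|\\
 &\quad+(\cos(\omega'+\vartheta)-a)\big\||x|^2u\big\|^2-b\|xu\|^2.
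\end{align*}
As $\cos(\omega'-\vartheta)>0$, this gives $\||x|^2u\|\leq C(\|Lu\|+\|u\|)$, and then the same bound for $\|\Delta u\|$. This and \eqref{eq:coerc} apply equally to $T+sU$ for $0\leq s\leq1$. So, for fixed $z$, the maps $T+sU-z:\mathcal{D}\longrightarrow L^2(\mathbb{R}^d)$ are bounded below uniformly in $s$. By the method of continuity they are all bijective. Now \eqref{eq:coerc} yields $\|GR_Lf\|\leq C\|G^{-1}f\|$. Substituting this, \eqref{eq:BRB} and \eqref{eq:G} into
\[
 R_L=R-RUR+RUR_LUR
\]
gives the second condition in \eqref{eq:hyp}.

In both cases we may replace $a$ and $b$ by $\varrho a$ and $\varrho b$, where $\varrho>1$ and $\varrho a<a_\omega$. Theorem~\ref{Th:abs} and Corollary~\ref{Co:dyson} then prove everything in a), except for the lower bound on $\|\e^{-Lt}\|_q$.

For the latter, let $n\in\mathbb{N}$ and let $(n+1)t$ be small. Apply \eqref{eq:diff} to $f=\e^{-Tnt}e_j$, where $\{e_j\}\subset\mathcal{D}$ is an orthonormal basis, and sum over $j$. By \eqref{eq:G} and Lemma~\ref{Le:mehler},
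\[
 \|(\e^{-Lt}-\e^{-Tt})\e^{-Tnt}\|_2^2\leq C\int_{nt}^{(n+1)t}\|G\e^{-Ts}\|_2^2\dd s\leq\frac Cn(nt)^{-\nu},
\]
whereas $\|\e^{-T(n+1)t}\|_2^2\geq C^{-1}(nt)^{-\nu}$. These constants do not depend on $n$. Fixing $n$ large, we obtain $\|\e^{-Lt}\|_2^2\geq\|\e^{-Lt}\e^{-Tnt}\|_2^2\geq C^{-1}t^{-\nu}$. The general case follows from $\|\cdot\|_2^2\leq\|\cdot\|_q\|\cdot\|_{q'}$ and the upper bound for $q'$.

\emph{Part b).} It suffices to find $U$, real numbers $y_n$ and an orthonormal sequence $u_n\in\mathcal{D}$, such that
\begin{equation}\label{eq:obstruction}
 \sup_n\|(T+U-\ci y_n)u_n\|<\infty.
\end{equation}
Indeed, the generator $\tilde L$ of a compact semigroup has compact resolvent, and for large $M$ it satisfies $\|(\tilde L+M-\ci y)^{-1}\|\to0$ as $|y|\to\infty$, see \cite[Theorem~1]{B20}. If $\tilde L$ extended $L$, then \eqref{eq:obstruction} would force $u_n$ to have a convergent subsequence. Below $X_n=4n$.

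Let $\omega<\gamma$, so that $\alpha=2$ and $a\geq\cos\varphi$ for $\varphi=\omega+\vartheta$. Let $\Omega_n$ be the unit ball centred at $(X_n,0,\ldots,0)$, and let $u_n\in C_c^\infty(\Omega_n)$ be translates of one normalised function. Put
\[
 U(x)=\ci X_n^2\sin\varphi-\e^{\ci\varphi}|x|^2\quad\text{on }\Omega_n,
\]
and $U=0$ elsewhere. Then \eqref{eq:obstruction} holds with $y_n=X_n^2\sin\varphi$, because only the Laplacian remains. On $\Omega_n$,
\[
 |U|^2=|x|^4\cos^2\varphi+(X_n^2-|x|^2)^2\sin^2\varphi\leq|x|^4\cos^2\varphi+9|x|^2.
\]
Hence $|U|\leq|x|^2\cos\varphi+C$. Subtracting a bounded function from $U$ does not affect \eqref{eq:obstruction}, and in this way we achieve $|U|\leq|x|^2\cos\varphi$.

Let $\omega=\gamma$. Lemma~\ref{Le:takagi}, applied to $\mathcal{A}$ at $z=0$, gives $\phi$ and $v\neq0$ with
\[
 -cv''+2\ci sv+a_*\phi v=0,\qquad|\phi|=1.
\]
Here $v$ is an eigenfunction of $\mathcal{A}^*\mathcal{A}$. The transformations in Section~\ref{sec:unpert} preserve the Schwartz space and take $\mathcal{A}^*\mathcal{A}$ to $-4\partial_\xi^2+\sigma^2\xi^4+4\sigma\xi$. So $v$ is a Schwartz function. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For large $X$ and $r=|x|$, let
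\begin{align*}
 u^X(x)&=k_X\,r^{-\frac{d-1}2}\chi(r-X)\,v\big(X^{1/3}(r-X)\big),\\
 U^X(x)&=a_*r^{2/3}\phi\big(X^{1/3}(r-X)\big)\mathbf{1}_{\{|r-X|<1\}},
\end{align*}
where $k_X$ is chosen so that $\|u^X\|=1$. After conjugation with $r^{(d-1)/2}$, the Laplacian acts on radial functions as $\partial_r^2+O(r^{-2})$. Moreover $r^2-X^2=2X(r-X)+(r-X)^2$, and $r^{2/3}=X^{2/3}+O(X^{-1/3})$ on the support. By the equation for $v$, the leading terms in $(T_++U^X-\ci X^2)u^X$ cancel. The term $(r-X)^2$ contributes $O(X^{-2/3})$, and the derivatives of $\chi$ contribute less than any power of $X^{-1}$. Therefore
\begin{equation}\label{eq:mode}
 \|(T_++U^X-\ci X^2)u^X\|=O(X^{-1/3})\qquad X\to\infty.
\end{equation}
Take $u_n=u^{X_n}$, $y_n=X_n^2$ and $U=\sum_{n\geq n_0}U^{X_n}$. The supports are disjoint, so \eqref{eq:obstruction} holds. Since \eqref{eq:cond} fails, $a_*r^{2/3}\leq ar^\alpha$ for large $r$. Hence $|U|\leq a|x|^\alpha$ for large $n_0$.
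\end{proof}

In particular, every $V\in\mathcal{V}(\alpha,a,b)$ gives a Gibbs semigroup in all the directions $|\omega|\leq\gamma$, exactly when $\alpha<\frac23$, or $\alpha=\frac23$ and $a<a_*$.

\begin{Rm}\label{Rm:simple}
For $\frac23<\alpha<2$ there are elementary counterexamples. Let $d=1$, $V=-|x|^\alpha$ and $L=T_++\e^{\ci\gamma}V$. For a bump function $\chi$ and large $X$, let
\[
 u(x)=\e^{\ci kx}\chi(X^{1/3}(x-X)),\qquad z=ck^2+\ci X^2-\e^{\ci\gamma}X^\alpha,
\]
where $\sigma k^2=\frac12X^\alpha\sin\vartheta$. Then $\Re z=-\frac12X^\alpha\sin\vartheta$, while
\[
 \|(L-z)u\|\leq C(kX^{1/3}+X^{2/3}+X^{\alpha-1/3})\|u\|=o(|\Re z|)\|u\|.
\]
This violates the Hille-Yosida inequality, so $L$ does not generate a $C_0$-semigroup. With $X\in\pi+2\pi\mathbb{N}$, the same argument applies to the potential $\e^{\ci x}|x|^\alpha$ of \cite[Remark~2]{B20}.
\end{Rm}

For suitable potentials, the failure is visible in the spectrum.

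\begin{Co}\label{Co:escape}
Let $b>0$. Let $\frac23<\alpha<2$, or let $\alpha=\frac23$ and $a>a_*$. Then there exist $V\in\mathcal{V}(\alpha,a,b)$ and eigenvalues $\lambda_k\to\infty$ of $H_\vartheta+V$, such that
\[
 \Re(\e^{\ci\gamma}\lambda_k)\leq-C^{-1}|\lambda_k|^{\alpha/2}.
\]
Consequently $\|\e^{-(H_\vartheta+V)\tau}\|\to\infty$ when $\tau$ tends, within $|\arg\tau|<\gamma$, to any point $\e^{\ci\gamma}t$ with $t>0$.
\end{Co}
\begin{proof}
For small $\eta>0$ and large $n_0$, the potential
\[
 U_0=\sum_{n\geq n_0}\big(U^{X_n}-\eta X_n^\alpha\mathbf{1}_{\{|r-X_n|<1\}}\big)
\]
satisfies $|U_0|\leq a|x|^\alpha$. Since $\alpha<2$, $L_0=T_++U_0$ has compact resolvent. Let $z_n=\ci X_n^2-\eta X_n^\alpha$. By \eqref{eq:mode}, $(L_0-z_n)u_n\to0$.

We construct $L_k=L_{k-1}+\Phi_k$, where $\Phi_k$ is bounded and has compact support. Given $L_{k-1}$, we still have $(L_{k-1}-z_n)u_n\to0$. Take $n_k>n_{k-1}$ large. Either $z_{n_k}$ is an eigenvalue of $L_{k-1}$, or by Lemma~\ref{Le:takagi} it becomes one after adding a potential whose supremum norm is as small as we please. Restrict this potential to a large ball and call the result $\Phi_k$. As the resolvent is compact, the discarded part times the resolvent tends to zero in norm when the ball grows. So we can arrange that $L_k$ has an eigenvalue within distance $\frac12$ of $z_{n_k}$. There is then $\varepsilon_k>0$ such that every perturbation of $L_k$ of norm at most $\varepsilon_k$ has an eigenvalue within distance $1$ of $z_{n_k}$.

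At each step we require $\sup|\Phi_k|\leq2^{-k}\min\{b,\varepsilon_1,\ldots,\varepsilon_{k-1}\}$. Then $V=\e^{-\ci\gamma}(U_0+\sum_k\Phi_k)$ has the first property. The second follows from $\|\e^{-(H_\vartheta+V)\tau}\|\geq|\e^{-\lambda_k\tau}|$.
\end{proof}

In the terminology of \cite{B20}, $V$ is a class $\mathcal{PC}_r$ perturbation of $T$ if its domain contains the range of $\e^{-Tt}$ for $t>0$ and $\int_0^1\|V\e^{-Tt}\|_r\dd t<\infty$. Lemma~\ref{Le:mehler} immediately gives the exact form of \cite[Theorem~3]{B20}.

\begin{Co}\label{Co:PC}
Let $1\leq r\leq\infty$. All $V\in\mathcal{V}(\alpha,a,b)$ are class $\mathcal{PC}_r$ perturbations of $T_\omega$ if and only if $\frac\alpha{\alpha_\omega}+\frac{\nu_\omega}r<1$.
\end{Co}

For $d=1$, the ranges $r>\frac2{2-\alpha}$ and $r>\frac4{2-\alpha}$ of \cite{B20} are therefore optimal for $|\omega|<\gamma$ and $\omega=-\gamma$, respectively. For $\omega=\gamma$, the range is $\alpha<\frac23$ and $r>\frac4{2-3\alpha}$.

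We now turn to high energy asymptotics. Let $N_\pm(E)$ be the number of eigenvalues $\lambda$ of $H_\vartheta+V$ such that $\Re(\e^{\pm\ci\gamma}\lambda)\leq E$, counted with algebraic multiplicity. Let $\beta_n^\pm$ be the numbers $\Re(\e^{\pm\ci\gamma}\lambda)$ in non-decreasing order. They are the signed distances from the eigenvalues to the lines $\e^{\pm\ci\vartheta}\mathbb{R}$.

\begin{Co}\label{Co:eig}
Fix a sign. Let $V\in\mathcal{V}(\alpha,a,b)$, where $\alpha<\frac23$ for the sign $+$ and $\alpha<2$ for the sign $-$. Then, for large $E$ and $n$,
\begin{equation}\label{eq:N}
 N_\pm(E)\leq C\Big(\frac{E^2}{\log E}\Big)^d\qquad\text{and}\qquad\beta_n^\pm\geq C^{-1}n^{\frac1{2d}}(\log n)^{\frac12},
\end{equation}
uniformly in $V$. Moreover, for all $\beta\in\mathbb{C}$,
\[
 \lim_{\rho\to\infty}\rho^{1/3}\|(H_\vartheta+V-\e^{\pm\ci\vartheta}\rho-\beta)^{-1}\|=\frac1{a_*}.
\]
\end{Co}
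\begin{proof}
Let $U=\e^{\pm\ci\gamma}V$, $L=T_\pm+U$, $R(z)=(T_\pm-z)^{-1}$ and $s=\alpha/\alpha_{\pm\gamma}<1$. By \eqref{eq:sym}, $\||x|^2(T_--z)^{-1}\|=\|\Delta(T_+-\overline z)^{-1}\|$, and likewise without the weights. So, for either sign, Lemma~\ref{Le:res} with $\delta=(1-s)/6$ and H\"older's inequality give
\begin{equation}\label{eq:UR}
 \|UR(z)\|\leq C|z|^{-(1-s)/6}\qquad\text{for large }z\text{ with }\Re z\leq\varepsilon g(|z|).
\end{equation}

For the last claim, absorb $\beta$ into $V$. By \eqref{eq:UR}, $\|(L\mp\ci\rho)^{-1}\|=(1+o(1))\|(T_+-\ci\rho)^{-1}\|$. The upper bound is in Lemma~\ref{Le:res}. The lower bound follows from \eqref{eq:mode}, which shows that $\|(T_+-\ci X^2)u^X\|=(a_*+o(1))X^{2/3}$.

By \eqref{eq:UR}, all large eigenvalues $z$ of $L$ satisfy $\Re z>\varepsilon g(|z|)$. Hence those with $\Re z\leq E$ satisfy
\[
 |z|\leq Y:=\frac{CE^3}{(\log E)^2}.
\]
Let $N=N_\pm(E)$. Choose an orthonormal basis $e_1,\ldots,e_N$ of the sum of the corresponding root spaces in which $L$ is triangular. Then $\Re\ip{Le_j}{e_j}\leq E$ and $|\ip{Le_j}{e_j}|\leq Y$. Also $|\ip{Ve_j}{e_j}|\leq a\|xe_j\|^\alpha+b$, by Jensen's inequality. Since $\alpha<2$, the real part of $\ip{(H_\vartheta+V)e_j}{e_j}$ gives
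\[
 \|\nabla e_j\|^2+\|xe_j\|^2\leq CY.
\]
For the sign $+$, the real part of $\ip{Le_j}{e_j}$ gives $\sigma\|\nabla e_j\|^2\leq E+CY^{1/3}\leq CE$. For the sign $-$, it gives $\sigma\|xe_j\|^2\leq E+a\|xe_j\|^\alpha+b$, so $\|xe_j\|^2\leq CE$.

Thus the quadratic form of $-E^{-1}\Delta+Y^{-1}|x|^2$, or of $-Y^{-1}\Delta+E^{-1}|x|^2$, is at most $C$ on every $e_j$. The sum of the first $N$ eigenvalues of either operator is at least $C^{-1}(EY)^{-1/2}N^{1+1/d}$. By the variational principle this is at most $CN$. Hence $N\leq C(EY)^{d/2}$, which is the first bound in \eqref{eq:N}. The second follows by inverting it.
\end{proof}

Finally we show that \eqref{eq:N} is optimal, including the power of the logarithm. Small random perturbations are known to spread eigenvalues over the pseudospectrum, see Hager and Sj\"ostrand \cite{HS} and, near the boundary, Vogel \cite{Vogel}. Subharmonicity in the coupling constants was used by Christiansen \cite{Chr} to produce many resonances. We combine these two ideas with Lemma~\ref{Le:takagi}.

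\begin{Th}\label{Th:sharp}
Fix a sign, $d\geq1$ and $b>0$. There exists $V$ with $|V|\leq b$, such that
\[
 \limsup_{E\to\infty}\Big(\frac{\log E}{E^2}\Big)^dN_\pm(E)>0.
\]
Hence $\beta_n^\pm\leq Cn^{1/(2d)}(\log n)^{1/2}$ for infinitely many $n$.
\end{Th}
\begin{proof}
It suffices to consider $d=1$. Indeed, if $V(x)=\sum_kV_1(x_k)$, then tensor products of root vectors are root vectors, so $N_\pm(dE)$ is at least the $d$-th power of the one-dimensional count at $E$.

Let $T=T_\pm$, $R(z)=(T-z)^{-1}$, $\rho_j=20g(j)$ and $z_j=\pm\ci j+\rho_j$, for integers $j\geq j_0$. Let $D_j$ be the open disc with centre $\pm\ci j$ and radius $2\rho_j$. For large $j_0$, the closures of these discs lie in the resolvent set of $T$. By Lemmas~\ref{Le:quasi} and \ref{Le:takagi}, there are unimodular functions $\phi_j$ and numbers $0<s_j\leq j^{-3}$, such that $z_j$ is an eigenvalue of $T+s_j\phi_j$. Let $\zeta_j$ be independent and uniformly distributed on the unit circle, and let
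\[
 U_\zeta=\sum_{j\geq j_0}\zeta_jj^{-2}\phi_j,\qquad V=\e^{\mp\ci\gamma}U_\zeta.
\]
Then $|V|\leq b$ for large $j_0$. The eigenvalue counts below are semicontinuous in $\zeta$, hence measurable.

Since $\nu_{\pm\gamma}=2$, we have $B_{\pm\gamma}^{-2}\in\mathcal{C}_3$. So $R(z)\in\mathcal{C}_3$ and, by Lemma~\ref{Le:res} and \eqref{eq:sym}, $\|R(z)\|_3\leq C$ for $\Re z\leq0$. The regularised determinant
\[
 F_\zeta(z)={\det}_3(1+U_\zeta R(z))
\]
is holomorphic in the resolvent set of $T$ and satisfies $\log|F_\zeta(z)|\leq C\|R(z)\|_3^3$. Its zeros there are the eigenvalues of $T+U_\zeta$, with their algebraic multiplicities \cite{DHK}. Let $\Psi(z)=\mathbb{E}\log|F_\zeta(z)|$. We claim that
\begin{equation}\label{eq:Psi}
 \Psi\geq0,\qquad\Psi(z_j)\geq\log j,\qquad\Psi(z)\leq C\ \text{ for }\Re z\leq0.
\end{equation}
The last bound is clear. For the others, fix $j$ and multiply all $\zeta_k$ with $k\neq j$ by a common factor $w$. The determinant is entire in $w$, and the distribution of $\zeta$ is unchanged when $|w|=1$. The sub-mean value inequality at $w=0$ gives
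\[
 \Psi(z)\geq\frac1{2\pi}\int_0^{2\pi}\log\big|{\det}_3(1+\e^{\ci s}j^{-2}\phi_jR(z))\big|\dd s.
\]
The entire function $w\mapsto\det_3(1+wj^{-2}\phi_jR(z))$ equals $1$ at the origin. For $z=z_j$ it vanishes at $w=j^2s_j\leq1/j$. So Jensen's formula proves \eqref{eq:Psi}.

Let $n_j$ be the number of zeros of $F_\zeta$ in $D_j$, and let $\Gamma_j\geq0$ be the Green function of $D_j$. Take expectations in the Poisson-Jensen formula. This is legitimate, because $\log|F_\zeta|$ is bounded above on $\overline{D_j}$ uniformly in $\zeta$ and $\Psi\geq0$. We get
\[
 \Psi(z)=h_j(z)-\mathbb{E}\sum_{\lambda\in D_j,\ F_\zeta(\lambda)=0}\Gamma_j(z,\lambda)\qquad\forall z\in D_j,
\]
where $h_j$ is the Poisson integral of $\Psi$. In particular $h_j\geq\Psi\geq0$. Average this identity over the disc with centre $z_j'=\pm\ci j-\rho_j$ and radius $\rho_j/2$, which lies in $\Re z\leq0$. By scale invariance, the average of $\Gamma_j(\cdot,\lambda)$ is bounded by an absolute constant. Hence $h_j(z_j')\leq C+C\,\mathbb{E}n_j$. Harnack's inequality now gives
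\[
 \log j\leq\Psi(z_j)\leq h_j(z_j)\leq9h_j(z_j')\leq C+C\,\mathbb{E}n_j.
\]

Let $E_k=2\rho_{2k}$. The discs $D_j$ with $k\leq j\leq2k$ lie in $\Re z\leq E_k$, and each point belongs to at most $Cg(k)$ of them. Therefore, for large $k$,
\[
 \mathbb{E}N_\pm(E_k)\geq\frac{k\log k}{Cg(k)}=C^{-1}k^{2/3}(\log k)^{1/3}\asymp\frac{E_k^2}{\log E_k}.
\]
By Corollary~\ref{Co:eig}, the random variables $N_\pm(E_k)E_k^{-2}\log E_k$ are uniformly bounded. By Fatou's lemma their upper limit has positive expectation, so it is positive for some $\zeta$. The last claim follows by taking $n=N_\pm(E)$ along the resulting sequence of values of $E$.
\end{proof}

\end{document}
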